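\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[thm]{Example}
\newtheorem{Rmk}[thm]{Remark}

\newcommand{\PP}{{\bf P}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Harbourne--Huneke containment]{The Harbourne--Huneke Containment
for Homogeneous Primes of Height Three}
\author{Claude}
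\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be the maximal homogeneous ideal of a polynomial ring over a field of
characteristic zero. We prove the Harbourne--Huneke containment
$I^{(3r)}\subseteq M^{2r}I^r$, for all $r$, for every homogeneous prime ideal
$I$ of height three, with no hypothesis on its singularities or its depth.
The same proof applies to every finite set of points in $\PP^3$ which is an
orbit of a Galois group or of a group of projective transformations. Both
exponents are optimal. For an arbitrary finite set of points in $\PP^3$ we
show that $I^{(3r)}\subseteq M^{\lfloor 4r/3\rfloor+1}I^r$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $I$ be a homogeneous radical ideal in $R=k[x_0,\ldots,x_N]$ whose minimal
primes have height $h$, and let $M=(x_0,\ldots,x_N)$. Throughout, $k$ has
characteristic zero. A form lies in the symbolic power $I^{(m)}$ when it
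vanishes to order at least $m$ along the variety of $I$. One would like to
know how such a form can be built from elements of $I$. Ein, Lazarsfeld and
Smith \cite{ELS} and Hochster and Huneke \cite{HoHu} showed that
$I^{(hr)}\subseteq I^r$, and Bocci and Harbourne \cite{BH} showed, using star
configurations, that no smaller constant than $h$ works for all $I$.

The argument of \cite{BH} compares degrees, and it leads to a finer question:
when a form in $I^{(hr)}$ is written in terms of elements of $I$, how small
can their degrees be taken? Harbourne and Huneke conjectured that
\begin{equation}\label{HH}
I^{(hr)}\subseteq M^{(h-1)r}I^r\qquad\hbox{for all } r\ge1 .
\end{equation}
They stated this for points \cite[Conjecture 2.1]{HaHu}; for homogeneous
radical ideals in general see \cite[Question 3.1]{BGHN}. Star configurations
show that the power of $M$ could not be larger.

Comparing initial degrees in \eqref{HH} gives Chudnovsky's inequality for
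points, which was recently proved, along with Demailly's generalization, by
H\`a and Sivakumar \cite{HS}. That inequality asks for one element of $I$ of
low degree, whereas \eqref{HH} asks for enough of them to recover the whole
symbolic power. The containment is known for various special classes, among
them squarefree monomial ideals, generic determinantal ideals, star
configurations and general points in many cases; see \cite{HaHu}, \cite{Du},
\cite{BGHN}, \cite{Ma} and the references in \cite{BHM}. The best general
result is that of Bisui, H\`a and Mahato \cite[Theorem 1.5]{BHM}, who prove
that $I^{(hr)}\subseteq M^rI^r$ whenever $h\ge2$. This settles height two,
and they ask whether the full power of $M$ can be reached in greater height.

Here we reach it for every homogeneous prime of height three
(Theorem \ref{main}), hence for every irreducible projective variety of
codimension three. For reducible varieties our result is partial. We prove
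\eqref{HH} when the components are permuted transitively by symmetries. For
an arbitrary finite set in $\PP^3$ we prove it in at least a third of all
degrees, and obtain a weaker exponent in the others (Theorem \ref{points}).
The conjecture for arbitrary sets of points in $\PP^3$ is not settled here.

\subsection{Generators of Low Degree}

Let $I_{\gen t}$ denote the ideal generated by the forms in $I$ of degree at
most $t$. By a {\it symmetry} of $I$ we mean a degree preserving ring
automorphism of $R$, not necessarily $k$-linear, which takes $I$ onto itself.
We say that a homogeneous radical ideal is {\it transitive} if its symmetries
act transitively on its minimal primes. Every homogeneous prime is
transitive.

\begin{thm}\label{main}
Let $I\subset R$ be a homogeneous prime ideal of height three or, more
generally, a transitive ideal of height three. Then
$$I^{(3r)}\subseteq M^{2r}I^r\qquad\hbox{for all } r\ge1.$$
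More precisely, every form of degree $d$ in $I^{(3r)}$ lies in
$(I_{\gen t})^r$, where $t=\fl{d/r}-2$.
\end{thm}

As a consequence, the hypersurface of low degree in Chudnovsky's inequality
can be chosen to miss any prescribed point off the given singular
hypersurface.

\begin{cor}\label{basecor}
Let $I$ be as in Theorem \ref{main}, and let $F\in I^{(m)}$ be a form of
degree $d$. Then $F$ vanishes at every common zero of the forms in $I$ of
degree at most $3d/m-2$.
\end{cor}

\subsection{Application to Points}

Let $k$ be algebraically closed. Theorem \ref{main} gives the conjecture of
\cite{HaHu} for every reduced finite set $Z\subset\PP^3$ which is an orbit of
a group of projective transformations, or which consists of the conjugates of
one point over a subfield of $k$. Without any symmetry we have the following.

\begin{thm}\label{points}
Let $I$ be the ideal of a nonempty finite set of points in $\PP^3$, and let
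$r\ge1$.
\begin{itemize}
\item[(a)] If $d=qr+u$ for integers $q$ and $0\le u\le r/3$, then
$(I^{(3r)})_d\subseteq M^{2r}I^r$.
\item[(b)] We have $I^{(3r)}\subseteq M^{\fl{4r/3}+1}I^r$.
\end{itemize}
\end{thm}

\section{Preliminaries}\label{prelims}

In this section $k$ is algebraically closed, $X=\PP^N$ with $N\ge3$, and $I$
is the ideal of a union of distinct irreducible subvarieties $V_1,\ldots,V_n$
of codimension three. We write $\cI$ for its ideal sheaf and $\eta_i$ for the
generic point of $V_i$. An ideal sheaf is contained in $\cI$ exactly when it
is a proper ideal at every $\eta_i$. We put
$\Gamma_*\cJ=\bigoplus_jH^0(X,\cJ(j))$, and we write $H$ for the hyperplane
class and for its pullbacks.

\subsection{The Two Principles}

We start as in \cite{ELS} and \cite{BHM}. A form $F\in I^{(3r)}$ of degree
$d$ lies in the $r$th power of the multiplier ideal of $\frac1r\dv F$, and
that ideal is contained in $I$. After a divisorial part is removed, Nadel
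vanishing shows that it is generated in degrees at most $t+1$, where
$t=\fl{d/r}-2$. This is how \cite{BHM} obtains one factor $M^r$; for initial
degrees the method goes back to Esnault and Viehweg \cite{EV}. To obtain a
second factor we must account for the generators of degree $t+1$. They can
occur only if the multiplier ideal has a nonsplit extension $\cE$ by
$\cO(-t-2)$, and we use this extension in one of two ways.

The first applies when $\cE$ is not locally free at any $\eta_i$. Then the
determinant of $\cE$ expresses each generator of degree $t+1$ in terms of
forms of degree $t$ which vanish on the $V_i$. This is a version, for
Serre's rank two sheaves, of the Laplace expansion of a Hilbert--Burch
determinant; compare the use of Fitting ideals in \cite{EM}.

The second applies when $\cE$ is locally free at some $\eta_i$. Then $V_i$ is
a divisor on a log canonical center $W$ of codimension two, and the extension
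gives a section of a twist of the canonical sheaf of $W$. Together with
Kawamata's subadjunction, this section forces the $V_i$ on $W$ to be so small
that $W$ can be removed from the zero scheme of the multiplier ideal, keeping
both the $V_i$ and the vanishing of cohomology.

\subsection{Notation and Results Used}

Let $\Delta$ be a $\QQ$-divisor, not necessarily effective, on a smooth
variety $T$. For a proper birational morphism $\pi:Y\to T$ with $Y$ smooth,
write $K_Y+\Delta_Y=\pi^*(K_T+\Delta)$. We say $\Delta$ is {\it klt}
(resp.\ {\it lc}) at a point $\eta$ if, for all $Y$, every prime divisor whose
image contains $\eta$ has coefficient less than (resp.\ at most) $1$ in
$\Delta_Y$. This can be checked on one log resolution. Such a prime divisor
with coefficient $1$ is an {\it lc place through $\eta$}, and its image is an
{\it lc center}. If $\Delta$ is effective, and is lc but not klt at $\eta$,
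then one lc center through $\eta$ is contained in all the others
\cite[Proposition 1.5]{Ka1}; we call it minimal.

For $\Delta$ effective, the multiplier ideal is
$\cJ(\Delta)=\pi_*\cO_Y(-\fl{\Delta_Y})$, where $\pi$ is a log resolution. On
$X$, the divisor obtained by blowing up $V_i$ has coefficient
$\mult_{V_i}\Delta-2$. Thus $\cJ(\Delta)\subseteq\cI$ if
$\mult_{V_i}\Delta\ge3$ for all $i$. We refer to \cite[Chapter 9]{La} for
multiplier ideals, and we use the following results.

\begin{itemize}
\item[(F1)] {\it Local vanishing and subadditivity}
\cite[Theorems 9.4.1 and 9.5.20]{La}. We have
$R^1\pi_*\cO_Y(-\fl{\Delta_Y})=0$ and $\cJ(r\Delta)\subseteq\cJ(\Delta)^r$.

\item[(F2)] {\it Nadel vanishing} \cite[Section 9.4]{La}. On $X$ we have
$H^i(\cJ(\Delta)(j))=0$ for $i>0$ and $j+N+1>\deg\Delta$. If $\mathfrak b$ is
an ideal sheaf with $\mathfrak b(e)$ globally generated, the same holds for
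the mixed multiplier ideal $\cJ(\Delta\cdot\mathfrak b^c)$ when
$j+N+1>\deg\Delta+ce$.

\item[(F3)] {\it Koll\'ar vanishing} \cite[Theorem 10.19]{Ko}. Let $g:E\to S$
be a surjective morphism of projective varieties with $E$ smooth. Let $L$ be a
divisor with $L\sim_\QQ K_E+\Theta+g^*A$, where $\Theta$ has simple normal
crossing support and coefficients in $[0,1)$, and $A$ is an ample
$\QQ$-divisor. Then $H^i(S,g_*\cO_E(L))=0$ for $i>0$.

\item[(F4)] {\it Kawamata's positivity theorem} (\cite[Theorem 2]{Ka2}, in the
form of \cite[Theorem 0.2]{Am}). Let $f:E\to S$ be a surjective morphism with
connected fibers from a smooth projective variety to a normal projective
variety. Let $B$ be a $\QQ$-divisor on $E$ with simple normal crossing
support, whose components dominating $S$ have coefficients less than $1$.
Suppose that $f_*\cO_E(-\fl B)$ has rank one and that $K_E+B\sim_\QQ f^*L$.
For a prime divisor $Q$ of $S$ put
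$$b_Q=1-\sup\{c: B+cf^*Q\hbox{ is klt over the generic point of }Q\},$$
and let $B_S=\sum b_QQ$. Then $L-K_S-B_S$ is $\QQ$-linearly equivalent to the
pushforward of a nef $\QQ$-divisor on a projective birational model of $S$.
Hence, for every ample $\QQ$-divisor $A$, the divisor $L-K_S-B_S+A$ is
$\QQ$-linearly equivalent to an effective one.
\end{itemize}

We also use Mumford's theorem that if a coherent sheaf $\mathcal F$ on $X$ is
$m$-regular, then $H^0(\mathcal F(j))\otimes R_1\to H^0(\mathcal F(j+1))$ is
onto for $j\ge m$.

Let $t\ge1$ be an integer. We call an ideal sheaf $\cJ$ on $X$
{\it $t$-admissible} if its zero scheme has codimension at least two and
\begin{equation}\label{adm}
H^i(\cJ(j))=0\qquad\hbox{for all }i>0\hbox{ and }j\ge t+2-N .
\end{equation}
By (F2), $\cJ(\Delta)$ is $t$-admissible if $\Delta$ is effective,
$\fl\Delta=0$ and $\deg\Delta<t+3$.

\subsection{Preliminary Lemmas}

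We first dispose of the integral part of a divisor.

\begin{lem}\label{intpart}
Let $D$ be an effective $\QQ$-divisor on $X$ with $\mult_{V_i}D\ge3$ for all
$i$, and let $t\ge\fl{\deg D}-2$ be an integer. Write $D=\dv G+D'$, where $G$
is a form of degree $g\ge0$ and $\fl{D'}=0$. Let $I'$ be the ideal of the
union of those $V_i$ on which $G$ does not vanish. If $I'=R$, or if
$\Gamma_*\cJ(D')\subseteq I'_{\gen{t-g}}$, then
$\Gamma_*\cJ(D)\subseteq I_{\gen t}$.
\end{lem}

\begin{proof}
We have $\Gamma_*\cJ(D)=G\cdot\Gamma_*\cJ(D')$ and $GI'\subseteq I$, which
gives the second case. If $I'=R$, then $G\in I$, and it is enough to show
that $G\in I_{\gen t}$. Put $e=\fl{\deg D'}$, so $t\ge g+e-2$. If $e\ge2$
then $g\le t$ and we are done. If $e\le1$, then $G$ has multiplicity at least
$3-\deg D'>2-e$ along each $V_i$. Its partial derivatives of order $2-e$
therefore lie in $I$. They have degree $g+e-2\le t$, and by Euler's formula
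$G$ is in the ideal they generate.
\end{proof}

We now give two criteria for $\Gamma_*\cJ$ to lie in $I_{\gen t}$.

\begin{lem}[Generation Criterion 1]\label{crit1}
Let $\cJ\subseteq\cI$ be $t$-admissible. Then $\Gamma_*\cJ$ is generated in
degrees at most $t+1$. If $\Ext^1(\cJ,\cO(-t-2))=0$, then
$\Gamma_*\cJ\subseteq I_{\gen t}$.
\end{lem}

\begin{proof}
By the condition on the codimension, $H^N(\cJ(j))=H^N(\cO(j))=0$ for
$j\ge-N$. With \eqref{adm}, this shows that $\cJ$ is $(t+1)$-regular, and
that it is $t$-regular if $H^{N-1}(\cJ(t+1-N))=0$. The latter group is Serre
dual to $\Ext^1(\cJ,\cO(-t-2))$.
\end{proof}

\begin{lem}[Generation Criterion 2]\label{crit2}
Let $\cJ\subseteq\cI$ be $t$-admissible, and let
\begin{equation}\label{serre}
0\longrightarrow\cO(-t-2)\stackrel{s}{\longrightarrow}\cE
\stackrel{p}{\longrightarrow}\cJ\longrightarrow0
\end{equation}
be a nonsplit extension. If none of the stalks $\cE_{\eta_i}$ is free, then
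$\Gamma_*\cJ\subseteq I_{\gen t}$.
\end{lem}

\begin{proof}
First, $\cE$ is $(t+1)$-regular. For $0<i<N$ the group $H^i(\cE(t+1-i))$
vanishes by \eqref{adm}. For $i=N$ we have the exact sequence
$$H^{N-1}(\cJ(t+1-N))\to H^N(\cO(-N-1))\to H^N(\cE(t+1-N))\to0 .$$
The first map is the linear functional corresponding to the extension class
under Serre duality. It is nonzero, hence onto. Regarding $s$ as a section of
$\cE(t+2)$, we can therefore write
$$s=\sum_{j=0}^Nx_js_j,\qquad s_j\in H^0(\cE(t+1)).$$

Off the zero scheme of $\cJ$, the sheaf $\cE$ is locally free of rank two.
There it has a unique alternating form $[\ ,\ ]$ with values in $\cO(-t-2)$
such that $[s(a),e]=a\,p(e)$. The zero scheme has codimension at least two,
so the form extends to $\cE\times\cE\to\cO(-t-2)$ on all of $X$.

This form vanishes at each $\eta_i$. For suppose that, after trivializing
$\cO(1)$, we had $[a,b]=1$ for some $a,b\in\cE_{\eta_i}$. Then
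$e\mapsto[e,b]a+[a,e]b$ would be a projection of $\cE_{\eta_i}$ onto a free
submodule of rank two. As $\cE$ is torsion free of rank two, its kernel would
be zero and $\cE_{\eta_i}$ would be free.

Now let $g\in H^0(\cJ(t+1))$. Since $H^1(\cO(-1))=0$, it lifts to
$\tilde g\in H^0(\cE(t+1))$, and
$$g=[s,\tilde g]=\sum_jx_j\,[s_j,\tilde g].$$
Each $[s_j,\tilde g]$ is a form of degree $t$ vanishing at every $\eta_i$, so
$g\in I_{\gen t}$. The elements of $\Gamma_*\cJ$ of lower degree clearly lie
in $I_{\gen t}$, and by Lemma \ref{crit1} there are no generators of higher
degree.
\end{proof}

\subsection{Removing a Log Canonical Center}

The next lemma deals with the case in which neither criterion applies.

\begin{lem}\label{enlarge}
Let $t\ge1$, and let $\Delta$ be an effective $\QQ$-divisor on $X$ of degree
$\delta$. Suppose, for each $i$, that $\Delta$ is lc at $\eta_i$, that it has
exactly one lc place through $\eta_i$, and that
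\begin{equation}\label{multineq}
\mult_{V_i}\Delta>\delta-t .
\end{equation}
Suppose that the center $W$ of the lc place through $\eta_1$ has codimension
two.
\begin{itemize}
\item[(a)] Near each $\eta_i\in W$, the variety $W$ is normal and
$\cJ(\Delta)$ is its ideal sheaf.
\item[(b)] Suppose that $\mathcal Ext^2(\cO_X/\cJ(\Delta),\cO(-t-2))$ has a
global section $\phi$ which is nonzero at the generic point of $W$. Then
$\cI/\cJ(\Delta)$ has a nonzero coherent subsheaf $\cS$ which is a torsion
free $\cO_W$-module and satisfies $H^i(\cS(j))=0$ for all $i>0$ and
$j\ge t+2-N$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\pi:Y\to X$ be a log resolution on which the lc place $E$ through
$\eta_1$ appears. Write $\Delta_Y=E+B$ and $B_E=B|_E$. By adjunction,
\begin{equation}\label{adj}
K_E+B_E\sim_\QQ(\delta-N-1)H .
\end{equation}
Let $\nu:S\to W$ be the normalization and $f:E\to S$ the induced map. Put
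$$\cA=\pi_*\cO_Y(-\fl B),\qquad \cG=f_*\cO_E(-\fl{B_E}).$$
The sheaf $\cA$ is an ideal of $\cO_X$, since the components of $B$ with
negative coefficient are exceptional. By local vanishing, restriction to $E$
gives an exact sequence
\begin{equation}\label{adjseq}
0\to\cJ(\Delta)\to\cA\to\nu_*\cG\to0 .
\end{equation}

If $\eta_i\in W$, then $E$ is also the unique lc place through $\eta_i$. So
$-\fl B$ is effective over a neighborhood of $\eta_i$, and on that
neighborhood $\cA=\cO_X$. There the surjection in \eqref{adjseq} factors as
$$\cO_X\to\cO_W\subseteq\nu_*\cO_S\subseteq\nu_*f_*\cO_E\subseteq\nu_*\cG,$$
so all of these inclusions are equalities. This proves (a).

(b) The last sentence also shows that $f$ has connected fibers, and that
$\cG$ has rank one and is a sheaf of rational functions on $S$. Thus (F4)
applies to $f$ and $B_E$; let $B_S=\sum b_QQ$ be the divisor defined there.
By (a) we may regard each $V_i\subset W$ as a prime divisor of $S$, and we
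write $b_i$ for $b_{V_i}$.

{\it Step 1: in codimension one, $\cG=\cO_S(-\fl{B_S})$.} Work over the
generic point of a prime divisor $Q$, and let $u\ne0$ be a rational function
on $S$. If $u$ is a section of $\cG$, then $B_E-\dv(u\circ f)$ is at most the
fractional part $\{B_E\}$, so it is klt. Conversely, if it is klt, then its
coefficients are less than $1$, so $\dv(u\circ f)\ge\fl{B_E}$ and $u$ is a
section of $\cG$. By the definition of $b_Q$, it is klt exactly when
$-\ord_Qu<1-b_Q$, that is, when $\ord_Qu\ge\fl{b_Q}$. In particular, since
$\cG=\cO_S$ at $\eta_i$, we have $0\le b_i<1$.

{\it Step 2: $b_i\ge\mult_{V_i}\Delta-2$ for each $V_i\subset W$.} Work near
$\eta_i$. Choose $\tau\in\cO_{X,\eta_i}$ restricting to a uniformizer of
$\cO_{W,\eta_i}$, and put $\lambda=3-\mult_{V_i}\Delta$. Then $\lambda\ge0$
because $\Delta$ is lc. The coefficient of $E$ for $\Delta+\lambda\dv\tau$ is
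still $1$. Form the sheaves $\cA'$ and $\cG'$ for this divisor, on a log
resolution dominating both $Y$ and the blow up of $V_i$. The divisor given by
that blow up is different from $E$ and now has coefficient at least $1$, so
$\cA'$ is a proper ideal at $\eta_i$. As in \eqref{adjseq}, $\cA'$ maps onto
$\nu_*\cG'$, so $1$ is not a section of $\cG'$ at $\eta_i$. This says that
$B_E+\lambda f^*V_i$ is not klt over $\eta_i$. Hence $\lambda\ge1-b_i$, as
claimed.

Now put
$$\theta=\delta-t-2,\qquad b=\min\{b_i:V_i\subset W\}.$$
Steps 1 and 2 and \eqref{multineq} give $\theta<b<1$.

{\it Step 3: an effective divisor through the $V_i$.} By \eqref{adjseq},
$\nu_*\cG$ is a subsheaf of $\cO_X/\cJ(\Delta)$, and the two agree at the
generic point of $W$. So $\phi$ restricts to a nonzero section of
$$\mathcal Ext^2(\nu_*\cG,\cO(-t-2))\cong
\nu_*\mathcal Hom\bigl(\cG,\omega_S((N-1-t)H)\bigr),$$
where the isomorphism is duality for the finite morphism $S\to X$. By Step 1
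there is therefore an effective Weil divisor
$$\Phi\sim K_S+\fl{B_S}+(N-1-t)H .$$
By (F4) and \eqref{adj}, for each rational $\epsilon>0$ there is an effective
$\QQ$-divisor
$$\Psi\sim_\QQ(\delta-N-1+\epsilon)H-K_S-B_S .$$
Adding, we get
$$\Phi+\Psi+\{B_S\}\sim_\QQ(\theta+\epsilon)H .$$
The left side is effective and $\epsilon$ is arbitrary, so $\theta\ge0$, and
hence $b>0$. Take $\epsilon=b-\theta$ and put
$$C=\frac{1-b}{b}\,\bigl(\Phi+\Psi+\{B_S\}\bigr).$$
Then $C$ is effective and $C\sim_\QQ(1-b)H$; in particular $C$ is
$\QQ$-Cartier. Its coefficient along each $V_i\subset W$ is at least
$(1-b)b_i/b\ge1-b_i$.

{\it Step 4: the sheaf $\cS$.} Let $\mu:E'\to E$ be a log resolution of
$B_E+f^*C$, and write $K_{E'}+\Theta=\mu^*(K_E+B_E+f^*C)$. Put
$$\cS=(\nu f\mu)_*\cO_{E'}(-\fl\Theta).$$
As $C$ is effective, $\cS\subseteq\nu_*\cG\subseteq\cO_X/\cJ(\Delta)$. So
$\cS$ is a torsion free $\cO_W$-module. It contains $1$ at the generic point
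of $W$, over which $B_E+f^*C$ is klt. It does not contain $1$ at any
$\eta_i\in W$, since by Step 3 that divisor is not klt over $\eta_i$. At the
other $\eta_i$ it is zero. Hence $\cS\subseteq\cI/\cJ(\Delta)$.

Finally, $K_{E'}+\Theta\sim_\QQ(\delta-N-b)H$ by \eqref{adj}, so
$$-\fl\Theta+jH\sim_\QQ K_{E'}+\{\Theta\}+(j+N+b-\delta)H .$$
For $j\ge t+2-N$ the last coefficient is at least $b-\theta>0$, and (F3)
gives the required vanishing.
\end{proof}

\subsection{Uniform Divisors}

Let $D$ be an effective $\QQ$-divisor on $X$ with $\mult_{V_i}D\ge3$ for all
$i$. We call $D$ {\it uniform} if
\begin{itemize}
\item[(i)] the largest $\xi$ such that $\xi D$ is lc at $\eta_i$ is
independent of $i$; and
\item[(ii)] the dimension of the minimal lc center $W_i$ of $\xi D$ through
$\eta_i$ is independent of $i$.
\end{itemize}
Note that $\xi$ is rational and $0<\xi\le1$. Uniformity lets us carry out the
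usual tie breaking argument (see \cite{Ka1}) at all of the $\eta_i$ at once.

\begin{lem}\label{tie}
Let $D$ be uniform with $\fl D=0$, and put $t=\fl{\deg D}-2$. Then there is
an effective $\QQ$-divisor $\Delta$ such that
\begin{itemize}
\item[(a)] $\cJ(\Delta)$ is $t$-admissible and
$\cJ(D)\subseteq\cJ(\Delta)\subseteq\cI$; and
\item[(b)] for each $i$, the divisor $\Delta$ is lc at $\eta_i$, has exactly
one lc place through $\eta_i$, and satisfies
$\mult_{V_i}\Delta>\deg\Delta-t$.
\end{itemize}
\end{lem}

\begin{proof}
If $\eta_j\in W_i$, then $W_j\subseteq W_i$ by minimality, so $W_j=W_i$ by
(ii). Choose a projective log resolution $\pi:Y\to X$ of $D$ and of the
ideals of all the $W_i$, on which each $W_i$ is the center of some lc place
of $\xi D$. Let $\mathcal P$ be the finite set of prime divisors on $Y$ which
are lc places of $\xi D$ through some $\eta_j$. They are exceptional, since
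$\fl{\xi D}=0$. If the center of $F\in\mathcal P$ lies in $W_i$, then it
equals $W_i$: it contains some $\eta_j$, hence $W_j$, and $W_j=W_i$.

For $F\in\mathcal P$ put $a_F=\ord_F(\xi D)>0$. Choose small positive
rational numbers $e_F$, one for each exceptional divisor, such that
$H-\sum e_FF$ is ample and $e_F<a_F$ for $F\in\mathcal P$. For each of the
distinct varieties $W$ among the $W_i$, consider the ratios
$$(a_F-e_F)/\ord_F\cI_W,\qquad F\in\mathcal P\hbox{ with center }W.$$
After perturbing the $e_F$ we may assume that these are distinct. Let
$\lambda_W$ be the least of them, attained at $F_W$. Let $A$ be a general
effective $\QQ$-divisor with $A\sim_\QQ H-\sum e_FF$, let $T_W$ be a general
hypersurface of large degree containing $W$, and put
$$\Lambda=\pi_*A+\sum_W\lambda_WT_W .$$
We have $\pi^*\pi_*A=A+\sum e_FF$, and by Bertini's theorem $\pi$ is a log
resolution of $D+\Lambda$. By construction, $\ord_F\Lambda\le a_F$ for all
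$F\in\mathcal P$, with equality exactly for the divisors $F_W$.

Take $\Delta=(1-\epsilon)\xi D+\epsilon\Lambda$ with $\epsilon>0$ small and
rational. Among the divisors of $Y$ whose image contains $\eta_i$, the
divisor $F_{W_i}$ has coefficient $1$ in $\Delta_Y$ and all the others have
smaller coefficient. Since $\Delta_Y$ has simple normal crossings, $\Delta$
is lc at $\eta_i$ with exactly one lc place through it. In particular,
$\cJ(\Delta)\subseteq\cI$. Also
$$\deg(\xi D)-\mult_{V_i}(\xi D)\le\xi(\deg D-3)\le\deg D-3<t,$$
which gives the inequality in (b) for small $\epsilon$. Finally, for small
$\epsilon$ we have $\fl\Delta=0$, $\deg\Delta<t+3$ and
$\cJ(\Delta)\supseteq\cJ(\xi D+\epsilon\Lambda)=\cJ(\xi D)\supseteq\cJ(D)$.
\end{proof}

We can now combine the two principles.

\begin{prop}\label{key}
Let $D$ be uniform with $\fl D=0$, and put $t=\fl{\deg D}-2$. Then
$\Gamma_*\cJ(D)\subseteq I_{\gen t}$.
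\end{prop}

\begin{proof}
Note that $t\ge1$, since $\deg D\ge\mult_{V_1}D\ge3$. Take $\Delta$ as in
Lemma \ref{tie}. Among the $t$-admissible ideal sheaves $\cJ$ with
$\cJ(\Delta)\subseteq\cJ\subseteq\cI$, choose a maximal one. It is enough to
show that $\Gamma_*\cJ\subseteq I_{\gen t}$. By Lemmas \ref{crit1} and
\ref{crit2}, this holds unless there is an extension \eqref{serre} with $\cE$
free at one of the $\eta_i$, say at $\eta_1$. We show that there is no such
extension.

Suppose there is. Then $\cJ$ is a proper ideal with two generators at
$\eta_1$, so its zero scheme has codimension two there. Near $\eta_1$ this
scheme is supported in the center $W$ of the lc place of $\Delta$ through
$\eta_1$. So $W$ has codimension two, and Lemma \ref{enlarge}(a) gives
$\cJ=\cJ(\Delta)=\cI_W$ near $\eta_1$. At the generic point of $W$ the sheaf
$\cE$ is free and $\cJ$ is not, so \eqref{serre} does not split there. Its
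class thus gives a global section of
$$\mathcal Ext^1(\cJ,\cO(-t-2))\cong\mathcal Ext^2(\cO_X/\cJ,\cO(-t-2))$$
which is nonzero at that point. Pulling back along
$\cO_X/\cJ(\Delta)\to\cO_X/\cJ$ gives a section $\phi$ as in Lemma
\ref{enlarge}(b). Let $\cS\subseteq\cI/\cJ(\Delta)$ be the resulting sheaf.

The map $\cS\to\cI/\cJ$ is injective at the generic point of $W$, hence
injective, because $\cS$ is torsion free on $W$. So there is an ideal sheaf
$\cJ'\subseteq\cI$ and an exact sequence $0\to\cJ\to\cJ'\to\cS\to0$. It
follows that $\cJ'$ is $t$-admissible, contrary to the maximality of $\cJ$.
\end{proof}

\section{Proofs}\label{Proofs}

We pass from multiplier ideals to powers as in \cite{ELS}. Let $D$ be an
effective $\QQ$-divisor on $X$, and let $\widehat D$ be the cone over it in
${\bf A}^{N+1}$. Multiplier ideals commute with pullback along the smooth map
${\bf A}^{N+1}\setminus\{0\}\to X$, so
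$\cJ(\widehat D)\subseteq\Gamma_*\cJ(D)$. By subadditivity,
\begin{equation}\label{subadd}
\cJ(r\widehat D)\subseteq(\Gamma_*\cJ(D))^r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The second statement implies the first, because $(I_{\gen t})^r$ is generated
by elements of $I^r$ of degree at most $rt\le d-2r$. If $N=2$, then $I=M$ and
the result is clear, so let $N\ge3$.

We may assume that $k$ is algebraically closed. Indeed, the extension of $I$
to $\bar k[x_0,\ldots,x_N]$ is radical. It is also transitive, since
symmetries of $I$ extend and the Galois group acts transitively on the
minimal primes over each minimal prime of $I$. An element of $I^{(3r)}$ lies
in the corresponding symbolic power of the extended ideal, and the conclusion
descends by faithful flatness.

Let $\mathfrak a$ be the ideal generated by $(I^{(3r)})_d$, which we may
assume is not zero. Choose general $F_1,F_2\in(I^{(3r)})_d$ and put
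$$D=\frac1{2r}\dv(F_1F_2).$$
Then $\deg D=d/r$ and $\mult_{V_i}D\ge3$ for all $i$. On a log resolution of
$\mathfrak a$, over $X$ or over ${\bf A}^{N+1}$, the moving parts of $F_1$
and $F_2$ are reduced and have simple normal crossings with each other and
with the fixed and exceptional divisors. For $c\le r$ they occur in $cD$ with
coefficient at most $1/2$. So for such $c$, the multiplier ideal of $cD$, the
set of points at which $cD$ is lc, and the lc centers through those points
are the same as for $\mathfrak a^{c/r}$. In particular,
$\mathfrak a\subseteq\cJ(\mathfrak a)=\cJ(r\widehat D)$. By \eqref{subadd},
it now suffices to show that $\Gamma_*\cJ(D)\subseteq I_{\gen t}$.

The symmetries of $I$ are automorphisms of the scheme $X$ which preserve
$\mathfrak a$ and permute the $V_i$ transitively. Hence $D$ is uniform. Write
$D=\dv G+D'$ as in Lemma \ref{intpart}. The divisor $\dv G=\fl D$ depends
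only on $\mathfrak a$ and $r$, so $G$ vanishes either on all of the $V_i$ or
on none. In the first case Lemma \ref{intpart} applies directly. In the
second, $D'$ agrees with $D$ near each $\eta_i$, so it is uniform.
Proposition \ref{key} then gives
$\Gamma_*\cJ(D')\subseteq I_{\gen{t-\deg G}}$, and Lemma \ref{intpart}
applies again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{basecor}]
We have $F^3\in I^{(3m)}$. Theorem \ref{main} with $r=m$ gives
$F^3\in I_{\gen t}$ for $t=\fl{3d/m}-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{points}]
We first prove the following claim. Let $I$ be the ideal of a nonempty finite
set $Z\subset\PP^3$, and let $D$ be effective with $\fl D=0$ and with
multiplicity at least $3$ at each point of $Z$. If $D$ has degree
$\delta=t+2+\theta$, with $t$ an integer and $0\le\theta\le1/3$, then
$\Gamma_*\cJ(D)\subseteq I_{\gen t}$.

Choose $Z_0\subseteq Z$ which imposes independent conditions on forms of
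degree $t$ and satisfies $I(Z_0)_t=I_t$. As $I$ is saturated, the two ideals
also agree in all lower degrees. We may therefore replace $Z$ by $Z_0$. Then
$\cI$ is $(t+1)$-regular, so $\cI(t+1)$ is globally generated.

For $c=(t+2)/\delta$ we have
$$c\delta+3(1-c)(t+1)=t+2+3\theta(t+1)/\delta<t+3 .$$
Fix a rational $c$ slightly less than $(t+2)/\delta$ for which the left side
is still less than $t+3$, and put $\cJ=\cJ(cD\cdot\cI^{3(1-c)})$. By (F2),
$\cJ$ is $t$-admissible. For every divisor $F$ over $X$ we have
$\ord_FD\ge3\ord_F\cI$, so
$$\cJ(D)\subseteq\cJ\subseteq\cJ(\cI^3)=\cI .$$
Moreover $\cJ\subseteq\cJ(cD)$, and the quotient is supported on $Z$. Hence
$H^2(\cJ(t-2))=H^2(\cJ(cD)(t-2))$, which is zero by (F2) since $c\delta<t+2$.
By Serre duality and Lemma \ref{crit1}, the claim follows.

Now let $0\ne F\in(I^{(3r)})_d$, and write $d=qr+u$ with $0\le u<r$. Put
$D=\frac1r\dv F$. By \eqref{subadd}, $F\in(\Gamma_*\cJ(D))^r$. If $u\le r/3$,
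then the claim, applied to $D'$ and $I'$ in Lemma \ref{intpart}, gives
$\Gamma_*\cJ(D)\subseteq I_{\gen{q-2}}$. So $F\in M^{2r+u}I^r$, which proves
(a). For any $u$, the first statement of Lemma \ref{crit1} and Lemma
\ref{intpart} give $\Gamma_*\cJ(D)\subseteq I_{\gen{q-1}}$, as in \cite{BHM}.
So $F\in M^{r+u}I^r$. If $u>r/3$, then $r+u\ge\fl{4r/3}+1$. Since also
$2r\ge\fl{4r/3}+1$, this and (a) prove (b).
\end{proof}

\renewcommand{\thethm}{\thesection.\arabic{thm}}
\setcounter{thm}{0}

\section{Examples, Comments and Questions}\label{AECQ}

The star configurations of \cite{BH} show that Theorem \ref{main} cannot be
improved, even for primes of arbitrarily large degree.

\begin{Ex}\label{star}
Let $\zeta_1,\ldots,\zeta_s$, with $s\ge3$, be the roots of a polynomial over
$\QQ$ whose Galois group is the full symmetric group, and put
$\ell_j=x_0+\zeta_jx_1+\zeta_j^2x_2+\zeta_j^3x_3$. Any three of the planes
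$\ell_j=0$ meet in a point, and no four have a point in common. These
$\binom s3$ points form one Galois orbit, so their ideal $I$ in
$\QQ[x_0,\ldots,x_3]$ is a prime of height three. By \cite{BH}, the least
degree of a nonzero form in $I$ is $s-2$, so $M^{2r}I^r$ begins in degree
$rs$. Let $F=\ell_1\cdots\ell_s$. Then $F^r\in I^{(3r)}$ has degree $rs$, and
$F^{r-1}\partial F/\partial x_0\in I^{(3r-1)}$ has degree $rs-1$. Thus for
every $r$,
$$I^{(3r)}\not\subseteq M^{2r+1}I^r\qquad\hbox{and}\qquad
I^{(3r-1)}\not\subseteq M^{2r}I^r .$$
\end{Ex}

\begin{Ex}
The same planes illustrate Lemma \ref{crit2}. The ideal sheaf $\cJ$ of the
lines in which they meet has a resolution
$$0\to\cO(-s)^{s-1}\to\cO(1-s)^s\to\cJ\to0 .$$
It is $t$-admissible for $t=s-2$, yet all of its minimal generators
$F/\ell_j$ have degree $t+1$. At each point where three planes meet, $\cJ$
needs three generators, so no extension \eqref{serre} is free there. The
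lemma therefore puts each $F/\ell_j$ in $I_{\gen t}$, as one also sees from
$F/\ell_j=\ell_i\cdot F/(\ell_i\ell_j)$. The gain comes from enlarging $\cJ$
to $\cI$, and could not come from a better bound on the regularity of
admissible ideals.
\end{Ex}

\begin{Rmk}
The essential use of transitivity was to make the divisor $D$ uniform. By
Lemma \ref{intpart} and \eqref{subadd}, the conjecture for all finite sets in
$\PP^3$ would follow if Proposition \ref{key} held without that hypothesis.
Lemmas \ref{crit1} and \ref{crit2} do not need it. What remains is the case
in which the sheaf $\cE$ is free at a point of the set whose log canonical
threshold is smaller than that of another point. We do not know how to
enlarge the multiplier ideal in that case.
\end{Rmk}

Lemma \ref{crit2} depends on the determinant of a sheaf of rank two, and so
it deals only with obstructions in codimension two. For a prime of height
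$h\ge4$, the containment \eqref{HH} would also require control of log
canonical centers of codimensions $3,\ldots,h-1$. We close with a more modest
question: does $I^{(hr)}\subseteq M^{2r}I^r$ hold for every homogeneous prime
of height $h\ge4$?

\end{document}
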